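\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\SReg}{\mathrm{SReg}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\bv}{\overline{v}}
\newcommand{\om}{\overline{m}}

\title{One Price Ladder Suffices in Repeated Second-Price Auctions\\ with Strategic Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Drutsa's $O(\log\log T)$ strategic regret bound for repeated second-price auctions in which $M$ discounting bidders have fixed private valuations.
The original argument searches for each valuation separately and then has to eliminate the weak bidders.
We let all bidders raise one common price, so that nobody has to be eliminated.
The resulting bound implies the original one for all values of the parameters.
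One further estimate gives the original bound for Drutsa's own algorithm divPRRFES, once an index in its stopping rule is corrected.
A correction is necessary: with the rule as printed, the regret can be as large as $\sqrt{2T}$.
\end{abstract}

\section{Introduction}

A seller of online advertisements meets the same bidders many times and would like to learn reserve prices from their behavior.
A bidder who knows this may refuse a good price today to obtain a better one tomorrow.
Drutsa~\cite{D19} studied this problem for $M$ bidders with fixed valuations and discount rates at most $\g_0<1$.
His main theorem \cite[Th.~1]{D19} asserts that a deterministic horizon-independent algorithm, divPRRFES, has strategic regret
\begin{equation}\label{eq:main}
\SReg\le M(r\bv+4)(\log_2\log_2T+2)+(24+5r)(M-1)
\end{equation}
over any $T\ge2$ rounds, whatever the bidders' valuations and beliefs.
Here $\bv$ is the highest valuation and $r$ is any integer with $r\ge r_{\g_0}:=\lceil\log_{\g_0}((1-\g_0)/2)\rceil$.

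That algorithm runs $M$ separate price searches.
Its analysis must therefore bound both the cost of each search and the time spent on bidders who are not the best.
Our observation is that the second task can be avoided.
The incentive argument needs only a price floor that never falls and a pause after a rejection, and \emph{it does not matter who raises the floor}.
All bidders can thus share one search, which locates $\bv$ directly.

This gives a one-page proof of a stronger form of~\eqref{eq:main} (Th.~\ref{th:pool}).
The same page and one more estimate prove~\eqref{eq:main} for divPRRFES (Th.~\ref{th:div}).
There we must advance a counter in the stopping rule earlier than~\cite{D19} does, because the theorem is false for the rule as printed (Prop.~\ref{prop:counter}).
No hypothesis is strengthened and no constant is enlarged.
Our proofs use no external results.

\section{Preliminaries: setup, background, and overview of results}

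\paragraph{Setup.}
We work in the model of~\cite{D19}.
Buyer $m\in\{1,\dots,M\}$ has a valuation $v^m\in[0,1]$ and a discount rate $\g_m\in(0,\g_0]$.
In each of $T$ rounds, an algorithm known to the buyers sets a personal reserve for each of them.
Among the bids that meet their reserves, the highest wins one good.
The winner pays the maximum of his reserve and the other such bids, and his surplus is his valuation minus this payment.

A buyer sees only his own reserves, bids, allocations and payments.
In each round he bids according to a strategy that maximizes his expected remaining surplus, with round $s$ weighted by $\g_m^{s-1}$.
The expectation refers to his beliefs about his rivals' strategies, which need not be correct.
With $\bv:=\max_m v^m$, the \emph{strategic regret} $\SReg$ is $T\bv$ minus the total revenue.
If strategies are mixed, our bounds hold almost surely.

We keep two conventions on which the proofs in~\cite{D19} rely.
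\begin{itemize}
\item[(C1)] No buyer meets the \emph{barrage} reserve $1/(1-\g_0)$ or expects a rival to do so \cite[Sec.~3]{D19}.
To \emph{offer $p$ to $m$} means to give $m$ the reserve $p$ and everyone else the barrage reserve.
Then $m$ either \emph{accepts} and buys at $p$, or \emph{rejects} and the good is unsold.
\item[(C2)] An indifferent buyer rejects a penalization offer and accepts an exploitation offer \cite[App.~A.1.2, A.2.1]{D19}.
These offers are defined in Sec.~\ref{sec:ladder}.
The convention matters only when the price equals his valuation.
\end{itemize}
Throughout, $T\ge2$ and $r\ge r_{\g_0}$, so that $\g_0^r/(1-\g_0)\le1/2$.
We put $\e_l:=2^{-2^l}$ for $l\ge-1$; thus $\e_l=\e_{l-1}^2$.

\paragraph{Background on pricing algorithms.}
Searching upwards with a step that is squared after each rejection is due to Kleinberg and Leighton~\cite{KL}, whose buyer is truthful.
Amin, Rostamizadeh and Syed~\cite{ARS} introduced strategic regret against a discounting buyer, and Mohri and Mu\~noz Medina~\cite{MM} introduced penalization rounds.
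Drutsa~\cite{D17} added exploitation rounds and allowed the search to pass a rejected price.
The result was the single-buyer algorithm PRRFES, with regret $O(\log\log T)$.
Barrage reserves and penalization at the price $1$ come from~\cite{D19}.

\paragraph{Overview of our results.}
We define a version of PRRFES that is played against a \emph{set} of buyers, and call it a ladder.
Prop.~\ref{prop:incentive} describes how buyers answer a ladder, and Lemma~\ref{lem:cost} adds up its losses.
Their proofs are shortened forms of the surplus comparison and the phase count in \cite[Prop.~2, Th.~5]{D17} and \cite[Prop.~1, Lemma~2]{D19}.
What we add is that both work for a set of buyers and its highest valuation.
One ladder on all buyers then gives Th.~\ref{th:pool} with no further argument.
One ladder per buyer is divPRRFES.

\paragraph{Related work.}
For one strategic buyer, Haghtalab et al.~\cite{HLNW} obtain a different trade-off between horizon and discount, and Zuo~\cite{Z} removes the dependence on $T$ by using menus with fractional allocations.
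Feng et al.~\cite{FMPW} refine one common price for many buyers in the manner of~\cite{KL}, but their traders answer truthfully and their objective is gains from trade.
We know of no other proof of~\eqref{eq:main} and no earlier correction of it.
All our statements about~\cite{D19} refer to its arXiv text of June 2019.

\section{Ladders and poolPRRFES algorithm}\label{sec:ladder}

\paragraph{Ladders.}
The \emph{ladder} on a nonempty set $B$ of buyers stores a \emph{floor} $q$, initially $0$, and a \emph{holder}, initially the first member of $B$.
It makes one offer per step and works in phases $l=0,1,\dots$, each of three parts.
\begin{enumerate}
\item \emph{Exploration.} For each $m\in B$ in turn, keep offering $q+\e_l$ to $m$ until he rejects.
Each acceptance raises $q$ by $\e_l$ and makes $m$ the holder.
\item \emph{Penalization.} Offer the price $1$ to the holder $r-1$ times.
Should he accept, repeat this offer forever.
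\item \emph{Exploitation.} Offer $q$ to the holder $1/\e_l$ times, ignoring his answers.
\end{enumerate}
For $|B|=1$ this is the reinforced PRRFES of \cite[Sec.~4]{D19}, with exploitation rate $g(l)=2^{2^l}$.
We call the ladder on all $M$ buyers \emph{poolPRRFES}.

In this section the seller may run several ladders on disjoint sets, each round being one step of one ladder.
Her choice of ladder may depend on all earlier answers except those to exploitation offers.
In particular, she may pause or abandon a ladder.

\begin{proposition}\label{prop:incentive}
Strategic buyers answer a ladder as follows.
\begin{itemize}
\item[(a)] No buyer accepts a price above his valuation. All penalization offers are rejected, and all exploitation offers are accepted.
\item[(b)] If buyer $m$ rejects the exploration price $q+\e_l$, then $v^m<q+2\e_l$.
\end{itemize}
\end{proposition}

\begin{proof}
Whatever the buyers do, each later offer of the ladder is either at least the current floor or equal to $1$, and the price $1$ brings no gain.
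Also, a buyer can avoid all losses by bidding $0$.

(a) A buyer who accepts an exploration price above his valuation loses now.
He also lifts the floor above his valuation, so he gains nothing later.
Hence he does not accept.
Accepting a penalization offer brings no gain now or later, so that offer is rejected, by (C2) in case of a tie.
An answer to an exploitation offer is ignored by the seller and unseen by the rivals, so it affects only the current surplus.
The price is $0$ or one that the holder has accepted in exploration, hence at most his valuation.
So he accepts, again by (C2) in case of a tie.

(b) Suppose that $x:=v^m-q\ge2\e_l$, and give the current round $t$ the weight $1$.
By accepting, $m$ secures at least $x-\e_l\ge x/2$.
If he rejects, he gets no offer below $1$ until the $r-1$ penalization steps are over, and afterwards he gains at most $x$ per round.
His total is then at most
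\[
x\sum_{s=r}^{T-t}\g_0^s<\frac{x\,\g_0^r}{1-\g_0}\le\frac x2 .
\]
Both estimates hold however the rivals answer, so rejection is not optimal under any belief.
\end{proof}

\paragraph{Upper bound for the regret of a ladder.}
Let $v:=\max_{m\in B}v^m$, and let $q_l$ be the floor at the moment when $l$ explorations have been completed, with $q_0=0$.
Whenever $q_l$ is defined,
\begin{equation}\label{eq:bracket}
q_l\le v<q_l+2\e_{l-1}.
\end{equation}
The lower bound follows from (a).
For $l\ge1$ the upper bound follows from (b), since \emph{every} member of $B$ rejected an exploration price in phase $l-1$, at a floor of at most $q_l$.
For $l=0$ it holds because $2\e_{-1}=\sqrt2$.

\begin{lemma}\label{lem:cost}
If the ladder makes $n\le T$ steps, its revenue falls short of $nv$ by at most
\[
\big((|B|+r-1)v+4\big)(\log_2\log_2T+2).
\]
\end{lemma}

\begin{proof}
Consider a phase $l$, complete or not.
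By Prop.~\ref{prop:incentive}(a), its steps are of three kinds.
\begin{itemize}
\item There are at most $|B|+r-1$ rejections, and each loses $v$.
\item The $k$-th accepted exploration price is $q_l+k\e_l$, whoever accepts it.
By~\eqref{eq:bracket}, these sales together lose at most
\[
\sum_{k\ge1}(2\e_{l-1}-k\e_l)_+\le\int_0^\infty(2\e_{l-1}-y\e_l)_+\,dy=\frac{(2\e_{l-1})^2}{2\e_l}=2 .
\]
\item There are at most $1/\e_l$ exploitation sales, at the price $q_{l+1}$.
By~\eqref{eq:bracket}, each loses less than $2\e_l$.
\end{itemize}
So the phase loses at most $(|B|+r-1)v+4$.
If a phase $L\ge1$ is reached, the preceding exploitation alone took $2^{2^{L-1}}\le T$ steps.
Hence there are at most $\log_2\log_2T+2$ phases.
\end{proof}

\begin{theorem}\label{th:pool}
Let $\g_0\in(0,1)$, $r\ge r_{\g_0}$ and $T\ge2$.
For all valuations in $[0,1]$, all discount rates in $(0,\g_0]$ and all beliefs, the deterministic horizon-independent algorithm poolPRRFES satisfies
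\[
\SReg\le\big((M+r-1)\bv+4\big)(\log_2\log_2T+2).
\]
In particular, it satisfies~\eqref{eq:main}, even without the term $(24+5r)(M-1)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cost} with $B=\{1,\dots,M\}$ and $n=T$, and note that $M+r-1\le Mr$.
\end{proof}

\section{divPRRFES algorithm}\label{sec:div}

The algorithm divPRRFES runs one ladder on each singleton $\{m\}$, whose floors we denote by $q^m_l$.
It works in \emph{periods}, in each of which every remaining ladder makes one step.
After a period, buyer $m$ is dropped for good if
\begin{equation}\label{eq:stop}
q^m_{l^m}+2\e_{l^m-1}<q^{m'}_{l^{m'}}\qquad\text{for some buyer }m'\ne m.
\end{equation}
In~\cite{D19}, the counter $l^m$ is the number of \emph{phases} that the ladder of $m$ has completed.
We call this the \emph{printed rule}.
In the \emph{corrected rule}, $l^m$ is the number of \emph{explorations} that it has completed.
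The ladders and the formula~\eqref{eq:stop} are unchanged.
The only difference is that the result of an exploration is used at once, and not after the long exploitation that follows it.

\paragraph{Lower bound for the printed rule.}
We first show that a correction cannot be avoided.

\begin{proposition}\label{prop:counter}
Let $M=2$, $L\ge1$, $(v^1,v^2)=(0,2\e_{L-1})$ and $T=2/\e_L$.
Under the printed rule, divPRRFES has $\SReg\ge\sqrt{2T}$ for all discount rates in $(0,\g_0]$ and all beliefs.
\end{proposition}

\begin{proof}
No ladder completes phase $L$ within $1/\e_L$ steps.
So in the first $1/\e_L$ periods the left side of~\eqref{eq:stop} is at least $2\e_{L-1}=\bv$, while the right side is at most $\bv$ by Prop.~\ref{prop:incentive}(a).
Nobody is dropped, and buyer $1$ receives $T/2$ offers.
By Prop.~\ref{prop:incentive}(a) again, he pays nothing and no round earns more than $\bv$.
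Hence $\SReg\ge\bv\,T/2=2/\e_{L-1}=\sqrt{2T}$.
\end{proof}

For instance, take $\g_0=1/2$, $r=2$ and $L=4$, so that $T=2^{17}$.
The regret is at least $512$, whereas the right side of~\eqref{eq:main} is below $83$.
The slip is in \cite[App.~A.2.2]{D19}, where two intervals of length $2\e_{l-1}$ are taken to be disjoint as soon as $\e_l$, instead of $\e_{l-1}$, is below a quarter of the gap between the valuations.

\paragraph{Upper bound for the corrected rule.}
Given Lemma~\ref{lem:cost}, it remains to pay for the offers made to weaker buyers.
As in \cite[Lemmas~1 and~3]{D19}, we compare their number with the gap in valuations.

\begin{theorem}\label{th:div}
Under the hypotheses of Th.~\ref{th:pool}, divPRRFES with the corrected rule satisfies
\[
\SReg\le M(r\bv+4)(\log_2\log_2T+2)+(24+4r)(M-1),
\]
and hence~\eqref{eq:main}.
\end{theorem}

\begin{proof}
Fix a buyer $\om$ with valuation $\bv$. By~\eqref{eq:bracket}, he is never dropped.
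If buyer $m$ receives $n\ge1$ offers, then by Lemma~\ref{lem:cost} these rounds add at most
\[
(r\bv+4)(\log_2\log_2T+2)+n(\bv-v^m)
\]
to the regret.
So it suffices to show that $n(\bv-v^m)\le24+4r$ for $m\ne\om$.

Consider the start of period $n$, and let $l:=\min\{l^m,l^{\om}\}$.
The test~\eqref{eq:stop} fails for $m$ at this moment (trivially so if $n=1$).
Together with~\eqref{eq:bracket}, this gives
\[
\bv<q^{\om}_{l^{\om}}+2\e_{l-1}\le q^m_{l^m}+4\e_{l-1}\le v^m+4\e_{l-1}.
\]
Both ladders have made $n-1$ steps, and one of them has not completed the exploration of phase $l$.
We count the steps of that ladder.
It makes at most $2$ exploration sales in phase $0$ and, by~\eqref{eq:bracket}, fewer than $2\e_j/\e_{j+1}=2/\e_j$ in phase $j+1$.
Each phase $j<l$ has at most $r+1/\e_j$ other steps.
Since the numbers $1/\e_j$, $j\ge0$, are distinct powers of two and at least $2$,
\[
n\le3+\sum_{j=0}^{l-1}\Big(r+\frac3{\e_j}\Big)
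\le\Big(3+\frac r2\Big)\Big(1+\sum_{j=0}^{l-1}\frac1{\e_j}\Big)
\le\frac{6+r}{\e_{l-1}} .
\]
Multiplying by $\bv-v^m<4\e_{l-1}$ completes the proof.
\end{proof}

\section{Discussion}

\paragraph{A variant of the stopping rule.}
The pseudo-code in \cite[App.~B.2]{D19} uses the current floors in~\eqref{eq:stop}.
The current floor of $m$ lies between $q^m_{l^m}$ and $v^m$, so the proofs of Prop.~\ref{prop:counter} and Th.~\ref{th:div} apply to this variant as they stand.

\paragraph{Regret dependence on $M$.}
Drutsa asks whether the dependence of~\eqref{eq:main} on $M$ can be improved \cite[Sec.~5]{D19}.
Th.~\ref{th:pool} is a partial answer.
All buyers serve their penalization at the same time, so the coefficient of $\log\log T$ falls from order $Mr$ to order $M+r$.
This matters for patient buyers, since $r_{\g_0}\to\infty$ as $\g_0\to1$.
The bound is still linear in $M$, and we do not claim that it is optimal in this respect.

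\section{Conclusions}

Many strategic bidders can be handled with the same two steps as one: a comparison of surpluses and a count of the losses in a phase.
When the bidders share a price floor, the proof needs no stopping rule, no decomposition of the regret and no bound on how long a weak bidder survives.
These are needed only for divPRRFES, where one short estimate recovers the bound of~\cite{D19} under the corrected rule.

\end{document}
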